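\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\hypersetup{pdfborder=0 0 0}
\numberwithin{equation}{section}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CD}{\mathcal{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{An elementary approach to the distribution of\\ Born transmission eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Hovsepyan on the Born transmission eigenvalue problem for an unbounded contrast arising in cloaking in $\RR^2$ and $\RR^3$: the eigenvalues form an infinite discrete set that avoids the imaginary axis and a strip around the real axis. No asymptotics of Bessel functions are used. The strip is obtained by integration by parts, and has the explicit form $|\Im k|\le 1/5$.
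\end{abstract}

\section{Introduction}

Transmission eigenvalues contain the wave numbers at which an inhomogeneity may fail to scatter some incident wave; see \cite{CV26} for a survey. Their position in the complex plane matters for sampling methods in the time domain \cite{CMS21}. Linearizing the problem in the contrast leads to the Born transmission eigenvalues (BTEs), studied by Cakoni, Colton and Rezac \cite{CCR16}. Starting from the cloaking scheme of \cite{CHV24}, Hovsepyan \cite{H24} considered the BTEs of the ball $B_2=\{x\in\RR^d:|x|<2\}$, $d=2,3$, with the unbounded contrast
\begin{equation}\label{m}
m(x)=m(|x|)=\frac{(2+|x|)^{d-1}}{2^d|x|^{d-1}}.
\end{equation}
He proved that they exist, are discrete, and stay at a positive distance from the real axis.

The last assertion is the difficult one. The proof in \cite{H24}, which is the only one we know of, separates variables and rules out a sequence of eigenvalues approaching $\RR$. It distinguishes several regimes, according to the size of the angular index relative to the wave number, and treats them with Olver's uniform Airy expansions, contour deformations and Mellin transforms. We show that the assertion follows from two integral identities for the eigenfunction itself. This requires no special functions and no case distinctions, and it gives an explicit strip. For existence and discreteness we only need the power series of the Bessel functions.

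The tools are classical. Separating variables and applying Hadamard's theorem is the approach of \cite{CCR16,H24}, which we follow in Section~\ref{S3} with some shortcuts. Taking the real part of the fourth order quadratic form is a known way to locate ordinary transmission eigenvalues; see \cite{CCG10} and \cite[Section 5]{HKOP11}. The multiplier $2x\cdot\nabla u+(d-1)u$ goes back to Rellich \cite{R40} and to Morawetz and Ludwig \cite{ML68}. Multipliers of this kind are a standard source of resonance-free regions; see, e.g., \cite{MS19}. Our contribution is to observe that in the Born regime the quadratic form and the multiplier together give the strip, and that the singularity of \eqref{m} does no harm.

\section{The main result}

The problem under consideration is
\begin{equation}\label{BTE}
\begin{cases}
\Delta u+k^2u=-k^2mv \qquad&\text{in } B_2,\\
\Delta v+k^2v=0 &\text{in } B_2,\\
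u=\partial_\nu u=0 &\text{on } \partial B_2.
\end{cases}
\end{equation}
Unless indicated otherwise, integrals and function spaces are taken over $B_2$, and $\|\cdot\|$ is the $L^2$ norm.

\begin{definition}[\cite{H24}]
A number $k\in\CC\setminus\{0\}$ is a BTE if \eqref{BTE} has a solution $(u,v)\neq(0,0)$ with $u\in H^2$ and $mv\in L^2$.
\end{definition}

The boundary conditions say that $u$ belongs to $H^2_0$, the closure of $C_0^\infty$ in $H^2$. From \eqref{m},
\begin{equation}\label{m bounds}
\tfrac12\le m(x)\le 2^{d-2}|x|^{1-d},\qquad 0<|x|\le2,
\end{equation}
so that $v\in L^2$. Moreover, neither $u$ nor $v$ is zero. Indeed, $u=0$ forces $v=0$ by the first equation. If $v=0$, the extension of $u$ by zero is an $H^2(\RR^d)$ solution of the Helmholtz equation, so its Fourier transform vanishes almost everywhere.

The following is \cite[Theorem 2.3]{H24}, with an explicit constant in part $(iv)$.

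\begin{theorem}\label{main}
Let $d\in\{2,3\}$ and let $m$ be as in \eqref{m}. Then:
\begin{enumerate}
\item[(i)] No BTE is real or purely imaginary.
\item[(ii)] The set $\CC\setminus(\RR\cup i\RR)$ contains infinitely many BTEs.
\item[(iii)] Every bounded subset of $\CC$ contains only finitely many BTEs. In particular, the set of BTEs is countable and has no limit point in $\CC$.
\item[(iv)] Every BTE satisfies $|\Im k|>1/5$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof of $(iv)$ uses nothing about $m$ beyond \eqref{m bounds}. It therefore applies to nonradial, merely measurable contrasts, and to other domains (Remark~\ref{general}). We do not address the conjecture of \cite{H24} that each horizontal strip contains finitely many BTEs.
\end{remark}

Parts $(i)$--$(iii)$ are proved in Section~\ref{S3}. Part $(iv)$ is proved, independently, in Section~\ref{S4}, and the idea is as follows. Let $g=\Delta u+\Re(k^2)u$. The system \eqref{BTE} forces $g$ to be of size $|\Im k^2|\,\|u\|$. On the other hand, for $k$ near the real axis, the vanishing Cauchy data of $u$ force $g$ to be at least of size $(1+|\Re k|)\|u\|$. Since $\Im k^2=2\Re k\Im k$, the number $|\Im k|$ cannot be small.

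\section{Existence and discreteness of the eigenvalues}\label{S3}

For $n=0,1,2,\dots$ define the entire functions
\begin{equation}\label{phi}
\varphi_n(z)=\sum_{j=0}^\infty\frac{(-z^2/4)^j}{j!\,(n+\frac d2)_j},
\qquad\qquad
\CD_n(k)=\int_0^2 m(r)\,r^{2n+d-1}\varphi_n^2(kr)\,dr,
\end{equation}
where $(s)_j=s(s+1)\cdots(s+j-1)$. Thus $\varphi_n(z)$ is $z^{-\mu}J_\mu(z)$, $\mu=n+\frac d2-1$, normalized by $\varphi_n(0)=1$. If $k^2$ is real, then so is $\varphi_n(kr)$, and hence
\begin{equation}\label{positive}
\CD_n(k)>0\qquad\text{for } k\in\RR\cup i\RR.
\end{equation}

\begin{lemma}\label{zeros}
Every BTE is a zero of $\CD_n$ for some $n\ge0$. Every zero of $\CD_1$ is a BTE.
\end{lemma}

\begin{proof}
Let $k\ne0$, and fix an orthonormal basis of $L^2(S^{d-1})$ made of real spherical harmonics. For a basis element $Y$ of degree $n$, the function $w_Y(r\theta)=r^n\varphi_n(kr)Y(\theta)$ is a smooth solution of $\Delta w+k^2w=0$ in $\RR^d$. Any solution $v$ of this equation in $B_2$ is smooth and satisfies
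\[
\int_{S^{d-1}}v(r\theta)Y(\theta)\,d\theta=c_Y\,r^n\varphi_n(kr),\qquad 0<r<2,
\]
for some constant $c_Y$. This is because the left side solves the radial Bessel equation and is bounded near $r=0$. If, in addition, $mv\in L^2$ and $u\in H^2\cap H^1_0$ solves the first equation of \eqref{BTE}, then Green's formula gives
\begin{equation}\label{green}
\int_{\partial B_2}w_Y\,\partial_\nu u\,ds=-k^2\int mv\,w_Y\,dx=-k^2c_Y\CD_n(k).
\end{equation}

If $k$ is a BTE, the left side of \eqref{green} is zero. Since $v\neq0$, some $c_Y$ is nonzero, and the first claim follows.

Now let $\CD_1(k)=0$. By \eqref{positive}, $k^2$ is not real, so it is not a Dirichlet eigenvalue of $-\Delta$ in $B_2$. Take $v=w_{Y_0}$, with $Y_0$ a basis element of degree one. Then $|mv|\le C|x|^{2-d}\in L^2$, and so the first equation of \eqref{BTE} has a solution $u\in H^2\cap H^1_0$. As $c_Y=0$ for $Y\ne Y_0$, the right side of \eqref{green} vanishes for all $Y$. On $\partial B_2$ each $w_Y$ is a nonzero multiple of $Y$, since otherwise it would be a Dirichlet eigenfunction. Hence $\partial_\nu u$ is orthogonal to the whole basis, and $\partial_\nu u=0$.
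\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, parts $(i)$--$(iii)$]
Part $(i)$ follows from Lemma~\ref{zeros} and \eqref{positive}.

$(ii)$ By \eqref{phi}, $\CD_1(k)=F(-k^2)$, where $F$ is entire and all its Taylor coefficients are positive. In particular, $F$ is not a polynomial. Since $4^j(j!)^2\ge(2j)!$, we have $|\varphi_1(z)|\le e^{|z|}$, and so $|F(\lambda)|\le Ce^{4\sqrt{|\lambda|}}$. By Hadamard's factorization theorem \cite[Chapter XI]{C78}, an entire function of order less than one with finitely many zeros is a polynomial. Therefore $F$, and with it $\CD_1$, has infinitely many zeros. The zeros of $\CD_1$ are BTEs, and by $(i)$ they lie off the axes.

$(iii)$ Let $|k|\le K$, $0\le r\le2$ and $n\ge2K^2$. Using $(n+\frac d2)_j\ge(n+1)^j$ in \eqref{phi}, we get
\[
|\varphi_n(kr)-1|\le e^{K^2/(n+1)}-1\le e^{1/2}-1<1/\sqrt2.
\]
Thus $|\arg\varphi_n(kr)|<\pi/4$, and consequently $\Re\CD_n(k)>0$. By Lemma~\ref{zeros}, the BTEs in the disk $|k|\le K$ are zeros of the finitely many entire functions $\CD_n$ with $n<2K^2$. Each of these has finitely many zeros in the disk, because $\CD_n(0)>0$.
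\end{proof}

\section{An eigenvalue-free strip around the real line}\label{S4}

We begin with a weighted form of the Rellich--Morawetz estimate.

\begin{lemma}\label{multiplier}
For all $a\in\RR$ and $u\in H^2_0$,
\begin{equation}\label{RM}
\|\nabla u\|^2+a\|u\|^2\le\sqrt8\;\big\|m^{-1/2}(\Delta u+au)\big\|\,\|\nabla u\|.
\end{equation}
\end{lemma}

\begin{proof}
As $1/m$ is bounded, both sides are continuous in the $H^2$ norm, so we may assume $u\in C_0^\infty$. Integration by parts gives
\begin{gather*}
2\Re\int\Delta u\;x\cdot\nabla\bar u\,dx=-2\|\nabla u\|^2-\int x\cdot\nabla|\nabla u|^2\,dx=(d-2)\|\nabla u\|^2,\\
2\Re\int u\;x\cdot\nabla\bar u\,dx=\int x\cdot\nabla|u|^2\,dx=-d\|u\|^2.
\end{gather*}
Hence, with $Mu=2x\cdot\nabla u+(d-1)u$,
\[
\|\nabla u\|^2+a\|u\|^2=-\Re\int(\Delta u+au)\,\overline{Mu}\,dx.
\]
By the Cauchy--Schwarz inequality, it remains to show that $\int m|Mu|^2dx\le8\|\nabla u\|^2$. In polar coordinates,
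\[
|Mu|^2=4r^2|\partial_ru|^2+2(d-1)\,r\,\partial_r|u|^2+(d-1)^2|u|^2.
\]
Integrate along a ray from the origin, treating the middle term by parts. Since $d\in\{2,3\}$,
\[
\int_0^2|Mu|^2dr=4\int_0^2r^2|\partial_ru|^2dr+(d-1)(d-3)\int_0^2|u|^2dr\le2^{5-d}\int_0^2|\nabla u|^2r^{d-1}dr.
\]
Integrating over $S^{d-1}$ and using $m(r)r^{d-1}\le2^{d-2}$, we obtain the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part $(iv)$]
Let $k=\xi+i\eta$ be a BTE with eigenfunctions $u,v$. Put
\[
a=\xi^2-\eta^2,\qquad b=2\xi\eta,\qquad g=\Delta u+au,
\]
so that $k^2=a+ib$ and $-k^2mv=g+ibu$. Because $v\in L^2$ and $\bar u\in H_0^2$, we may test the equation for $v$ with $\bar u$:
\[
0=-k^2\int v\,(\Delta\bar u+k^2\bar u)\,dx=\int\frac{(g+ibu)(\bar g+ib\bar u)}{m}\,dx.
\]
The real part of the numerator is $|g|^2-b^2|u|^2$. Therefore, as $m\ge\frac12$,
\begin{equation}\label{small}
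\|m^{-1/2}g\|=|b|\,\|m^{-1/2}u\|\le\sqrt2\,|b|\,\|u\|.
\end{equation}
Substituting this into \eqref{RM} yields
\[
\|\nabla u\|^2+(\xi^2-\eta^2)\|u\|^2\le8|\xi\eta|\,\|u\|\,\|\nabla u\|\le4|\eta|\left(\|\nabla u\|^2+\xi^2\|u\|^2\right),
\]
that is,
\begin{equation}\label{final}
(1-4|\eta|)\left(\|\nabla u\|^2+\xi^2\|u\|^2\right)\le\eta^2\|u\|^2.
\end{equation}
The ball $B_2$ lies in a slab of width $4$, so Poincar\'e's inequality gives $\|\nabla u\|^2\ge(\pi/4)^2\|u\|^2\ge\frac12\|u\|^2$. If $|\eta|\le\frac15$, then \eqref{final} implies $\frac1{10}\|u\|^2\le\frac1{25}\|u\|^2$, which is impossible since $u\ne0$.
\end{proof}

\begin{remark}\label{general}
Let $D\subset B_2$ be any open set, and let $m$ be any measurable function with
\[
m_0\le m(x)\le m_1(2/|x|)^{d-1}\quad\text{in } D,\qquad 0<m_0\le m_1.
\]
Pose \eqref{BTE} in $D$, with $u\in H_0^2(D)$ and $mv\in L^2(D)$. The argument above is unchanged, except that $\sqrt8$ in \eqref{RM} becomes $4\sqrt{m_1}$ and $\sqrt2$ in \eqref{small} becomes $1/\sqrt{m_0}$. The first factor in \eqref{final} is then $1-4|\eta|\sqrt{m_1/m_0}$, so there are no eigenvalues with $|\Im k|\le\frac15\sqrt{m_0/m_1}$. After a rescaling, this gives an eigenvalue-free strip for every bounded domain in $\RR^2$ or $\RR^3$ and every contrast lying between two positive constants.
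\end{remark}

\end{document}
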